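\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[A sharp affine reverse Minkowski inequality]{A sharp affine reverse Minkowski inequality for discrete Gaussians}
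\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a lattice of covolume one in $\R^{n}$ we consider the $n$-th root of the product of its Gaussian mass and the determinant of the covariance matrix of its discrete Gaussian. We show that the Riesz means of order two of this function are maximized by $\Z^{n}$, and only by $\Z^{n}$, in every rank and at every scale. No stability assumption is needed. This is an affine and averaged form of the tight reverse Minkowski conjecture, which itself we do not prove. The result follows from a pointwise inequality of Hecke type. We obtain it by deforming a theta series of genus two along a matrix valued heat flow.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Reverse Minkowski inequalities}
Let $L \subset \R^{n}$ be a lattice of covolume one. Its Gaussian mass at the scale $t>0$ and the covariance matrix of the corresponding discrete Gaussian are
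\[
\theta_{L}(t) = \sum_{x \in L}e^{-\pi t|x|^{2}}, \qquad \Sigma_{L}(t) = \frac{1}{\theta_{L}(t)}\sum_{x \in L}xx^{\top}e^{-\pi t|x|^{2}}.
\]
The lattice is called stable if all of its sublattices, of any rank, have covolume at least one. The reverse Minkowski theorem, conjectured by Dadush (see \cite{dr}) and proved by Regev and Stephens-Davidowitz \cite{rsd}, states that a stable lattice has Gaussian mass at most $3/2$ at a scale of order $(\log n)^{2}$. The tight reverse Minkowski conjecture predicts that every stable lattice satisfies
\begin{align}\label{eq conjecture}
\theta_{L}(t)^{1/n} \leq \theta_{\Z}(t) \qquad (t>0).
\end{align}

This inequality was proved in \cite{rsd} for scales which are very large or very small in terms of $n$, and its analogue for the Epstein zeta function is due to Eisenberg, Regev and Stephens-Davidowitz \cite{ersd}. Their argument excludes local maxima, whereas the Gaussian mass does have local maxima \cite{hmtvz}. Kominers established \eqref{eq conjecture} for integral unimodular lattices of rank at most $32$ \cite{kom32} and for the lattices attached to binary self-dual codes \cite{komcodes}. He also showed that scalar Poisson summation certificates cannot give the sharp bound in rank $n \geq 8$ \cite{komnogo}. Shi, Dai and Sol\'e \cite{sds} treated extremal unimodular lattices and several averages over unimodular lattices. For general stable lattices, Letwin, Reis and Rothvoss \cite{lrr} compared the spectrum of the associated flat torus with that of a Gaussian measure and deduced an explicit bound for $\theta_{L}(t)$.

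Some hypothesis on $L$ is needed in \eqref{eq conjecture}, since the Gaussian mass of $s\Z \oplus s^{-1}\Z$ is unbounded in $s$. In this work we show that $\Z^{n}$ is extremal among \emph{all} lattices of covolume one once a trace is replaced by a determinant and the scale is averaged. Since
\begin{align}\label{eq trace}
-\frac{d}{dt}\,\theta_{L}(t)^{1/n} = \pi\,\theta_{L}(t)^{1/n}\,\frac{\tr \Sigma_{L}(t)}{n},
\end{align}
the conjecture says that the integral of the right-hand side over $(T,\infty)$ is largest for $\Z^{n}$. We replace the arithmetic mean of the eigenvalues of $\Sigma_{L}(t)$ by their geometric mean and put
\[
G_{L}(t) = \pi\big(\theta_{L}(t)\det \Sigma_{L}(t)\big)^{1/n}.
\]
Note that $G_{\Z^{n}} = -\theta_{\Z}'$. Our first main result reads as follows.

\begin{thm}\label{theorem main}
Let $n \geq 1$ and let $L \subset \R^{n}$ be any lattice of covolume one. For every $T \geq 0$ we have
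\[
\int_{T}^{\infty}(t-T)^{2}G_{L}(t)\,dt \;\leq\; \int_{T}^{\infty}(t-T)^{2}G_{\Z^{n}}(t)\,dt \;=\; \frac{4}{\pi^{2}}\sum_{k=1}^{\infty}\frac{e^{-\pi k^{2}T}}{k^{4}}.
\]
If equality holds for one value of $T$, then $L$ is isometric to $\Z^{n}$.
\end{thm}

\begin{rem}
\begin{enumerate}
\item The theorem falls short of the conjecture \eqref{eq conjecture} in two respects. It involves the weight $(t-T)^{2}$ instead of the weight $1$, and $G_{L}(t)$ is smaller than \eqref{eq trace} unless $\Sigma_{L}(t)$ is scalar. On the other hand, it applies to unstable lattices, for which \eqref{eq conjecture} can fail.
\item Some averaging over $t$ is necessary. The hexagonal lattice satisfies $G_{L}(t) > G_{\Z^{2}}(t)$ for all small $t$, see Remark~\ref{remark pointwise}.
\end{enumerate}
\end{rem}

\subsection{An inequality of Hecke type}
Let $\calP_{n}$ be the cone of positive definite real symmetric $n$ by $n$ matrices, and write $Q[x] = x^{\top}Qx$. For $Q \in \calP_{n}$ we set
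\[
\theta(Q) = \sum_{k \in \Z^{n}}e^{-\pi Q[k]}, \quad \Sigma(Q) = \frac{1}{\theta(Q)}\sum_{k \in \Z^{n}}kk^{\top}e^{-\pi Q[k]}, \quad G(Q) = \pi\big(\theta(Q)\det\Sigma(Q)\big)^{1/n}.
\]
If $Q$ is a Gram matrix of a lattice $L$ of covolume one, then $G_{L}(t) = G(tQ)$. In contrast to the trace in \eqref{eq trace}, the determinant of $\Sigma(Q)$ is formed without a metric, which is why we speak of an affine inequality. Theorem~\ref{theorem main} is derived from our second main result, in which $\varphi$ denotes Euler's function.

\begin{thm}\label{theorem hecke}
For all $Q,V \in \calP_{n}$ we have
\[
G(Q) \;\geq\; \det(V)^{\frac{1}{2n}}\sum_{c=1}^{\infty}c\,\varphi(c)\int_{-\infty}^{\infty}G\big(c^{2}Q+y^{2}V\big)\,dy.
\]
\end{thm}

For $n=1$ the two sides agree, and the statement reduces to $\sum_{c \mid m}\varphi(c) = m$. Thus the theorem says that an identity for Jacobi's theta function persists as an inequality in every rank, with no loss in the constants.

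\subsection{Theta series of genus two}
For $Q,V \in \calP_{n}$ and $b \in \R/\Z$ we consider the theta series
\[
\theta(Q,V,b) = \sum_{k,l \in \Z^{n}}e^{-\pi Q[k]-\pi V[bk-l]}
\]
and the covariance matrix of its first summation variable,
\[
\Sigma(Q,V,b) = \frac{1}{\theta(Q,V,b)}\sum_{k,l \in \Z^{n}}kk^{\top}e^{-\pi Q[k]-\pi V[bk-l]}.
\]

\begin{prop}\label{proposition mean}
For all $Q,V \in \calP_{n}$ we have
\[
\pi\det(V)^{\frac{1}{2n}}\int_{0}^{1}\big(\theta(Q,V,b)\det\Sigma(Q,V,b)\big)^{1/n}\,db \;\leq\; G(Q).
\]
\end{prop}

Theorem~\ref{theorem hecke} follows by letting $V$ tend to infinity along a ray and collecting the contributions of the rational points $b$.

Let us sketch the proof of the proposition. For $n=1$ it is an identity, obtained by integrating term by term. This is not possible for $n>1$ because of the $n$-th root. However, the left-hand side tends to $G(Q)$ as $V \to 0$, so it is enough to deform $V$ to zero in such a way that the integral increases. We allow a matrix $P$, which is essentially $V^{-1}$, to depend on $b$, and we evolve it by a semilinear heat equation
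\[
\frac{\partial P}{\partial s} = J, \qquad J = 1_{n}+\frac{1}{2}\frac{\partial^{2}P}{\partial b^{2}}-X,
\]
where $X$ is a suitable covariance matrix. If $\Theta$ denotes the deformed theta series, then $(\Theta\det J)^{1/n}$ turns out to be a supersolution of the ordinary heat equation on the circle. Hence its mean value increases.

Apart from the periodicity in $b$, the only arithmetic input of this step is the positivity of the fourth cumulant of a discrete Gaussian. It comes from Riemann's duplication formula, following Regev and Stephens-Davidowitz \cite{rsdgauss}. The flow is a matrix analogue of the mean curvature flow inside a null hypersurface, compare Roesch and Scheuer \cite{rs}, but no results on that flow are used.

\subsection{Application: Moments and the Riemann zeta function}
We obtain the following sharp bounds.

\begin{cor}\label{corollary moments}
Let $L \subset \R^{n}$ be a lattice of covolume one. For $\sigma = 1$ and for all real $\sigma \geq 2$ we have
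\[
\int_{0}^{\infty}t^{\sigma}G_{L}(t)\,dt \leq 2\pi^{-\sigma}\Gamma(\sigma+1)\zeta(2\sigma),
\]
with equality for $L = \Z^{n}$.
\end{cor}

\subsection{Application: Narrow directions of discrete Gaussians}
The function $G_{L}$ is decreasing, so Theorem~\ref{theorem main} also gives information at a single scale.

\begin{cor}\label{corollary pointwise}
Let $L \subset \R^{n}$ be a lattice of covolume one and let $t \geq 1$. Then
\[
\theta_{L}(t)\det\Sigma_{L}(t) \leq \big(10e^{-\pi t}\big)^{n}.
\]
In particular, the discrete Gaussian on $L$ has variance at most $10e^{-\pi t}$ in some direction.
\end{cor}

The lattice $\Z^{n}$ shows that the exponent $\pi$ is optimal and that $10$ cannot be replaced by a constant less than $2$.

\subsection{Outline of the work}
Section~2 collects the facts on discrete Gaussians and on parabolic equations that we need. In Section~3 we construct the flow and prove its monotonicity property. In Section~4 we deduce Proposition~\ref{proposition mean} and Theorem~\ref{theorem hecke}. Theorem~\ref{theorem main} and its corollaries are proved in Section~5, by integrating Theorem~\ref{theorem hecke} against an explicit positive function.

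\section{Preliminaries}

We let $\calS_{n}$ be the space of real symmetric $n$ by $n$ matrices, and we write $A \preceq B$ if $B-A$ is positive semidefinite. We will use that $\det^{1/n}$ is concave on $\calP_{n}$.

\subsection{Discrete Gaussians}
By a discrete Gaussian we mean a probability measure on a lattice whose weights are proportional to $e^{-Y(x)}$ for a positive definite quadratic form $Y$. Expectations are denoted by $\E$. If $Y$ and a polynomial $f$ depend smoothly on a parameter, then termwise differentiation gives
\begin{align}\label{eq differentiation}
\partial\,\E[f] = \E[\partial f]-\Cov(f,\partial Y).
\end{align}

Let $L$ be a lattice of covolume one with dual lattice $L^{*}$. Poisson summation, applied to the Gaussian and to its second derivatives, shows that
\[
\theta_{L}(t) = t^{-n/2}\theta_{L^{*}}(1/t), \qquad 2\pi t\,\Sigma_{L}(t) = 1_{n}-2\pi t^{-1}\Sigma_{L^{*}}(1/t).
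\]
Consequently,
\begin{align}\label{eq small t}
2t^{3/2}G_{L}(t) = \Big(\theta_{L^{*}}(1/t)\det\big(1_{n}-2\pi t^{-1}\Sigma_{L^{*}}(1/t)\big)\Big)^{1/n}.
\end{align}

\begin{lem}\label{lemma asymptotics}
Let $L \subset \R^{n}$ be a lattice of covolume one.
\begin{enumerate}
\item As $t \to 0$ we have $G_{L}(t) \sim \frac{1}{2}t^{-3/2}$.
\item There are constants $A_{L}>0$ and $m_{L} \geq 1$ such that $G_{L}(t) \sim A_{L}e^{-\pi m_{L}t}$ as $t \to \infty$. If $m_{L} = 1$ then $L$ is isometric to $\Z^{n}$.
\end{enumerate}
\end{lem}

\begin{proof}
The first claim follows from \eqref{eq small t}. By the Cauchy--Binet formula we have
\[
\theta_{L}(t)^{n}\det\Sigma_{L}(t) = \frac{1}{n!}\sum_{x_{1},\dots,x_{n} \in L}\det(x_{1},\dots,x_{n})^{2}e^{-\pi t(|x_{1}|^{2}+\dots+|x_{n}|^{2})}.
\]
Since $\theta_{L}(t) \to 1$, the asymptotic formula holds with $m_{L}$ the minimum of $\frac{1}{n}\sum_{i}|x_{i}|^{2}$ over all linearly independent $n$-tuples in $L$. For a minimizing tuple, Hadamard's inequality and the inequality of arithmetic and geometric means give
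\[
1 \leq |\det(x_{1},\dots,x_{n})| \leq |x_{1}|\cdots|x_{n}| \leq m_{L}^{n/2}.
\]
If $m_{L} = 1$ then equality holds throughout, so the $x_{i}$ form an orthonormal basis of $L$.
\end{proof}

\begin{rem}\label{remark pointwise}
For $L = \Z^{n}$ the right-hand side of \eqref{eq small t} equals $1-(4\pi/t-2)e^{-\pi/t}+O(t^{-1}e^{-4\pi/t})$ as $t \to 0$. For the hexagonal lattice it is $1+O(t^{-1}e^{-2\pi/(\sqrt{3}t)})$, which is larger for small $t$.
\end{rem}

\subsection{The fourth cumulant}
Fix a discrete Gaussian. For real linear forms $\ell_{1},\dots,\ell_{4}$ the expression
\[
\E[\ell_{1}\ell_{2}\ell_{3}\ell_{4}]-\E[\ell_{1}\ell_{2}]\E[\ell_{3}\ell_{4}]-\E[\ell_{1}\ell_{3}]\E[\ell_{2}\ell_{4}]-\E[\ell_{1}\ell_{4}]\E[\ell_{2}\ell_{3}]
\]
is symmetric and multilinear. Hence it is the value at $\ell_{1}\ell_{2}\ell_{3}\ell_{4}$ of a linear functional $\kappa$ on the space of quartic forms. By definition we have
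\begin{align}\label{eq wick}
\Cov(\ell_{1}\ell_{2},\ell_{3}\ell_{4}) = \E[\ell_{1}\ell_{3}]\E[\ell_{2}\ell_{4}]+\E[\ell_{1}\ell_{4}]\E[\ell_{2}\ell_{3}]+\kappa(\ell_{1}\ell_{2}\ell_{3}\ell_{4}).
\end{align}
The next lemma is a variant of \cite[Proposition 3.3]{rsdgauss}, and rests on the same duplication argument.

\begin{lem}\label{lemma cumulant}
For every real quadratic form $q$ we have $\kappa(q^{2}) \geq 0$.
\end{lem}

\begin{proof}
Let $M$ be the underlying lattice, let $x,x'$ be independent samples, and put $y = x+x'$ and $y' = x-x'$. Expanding, and using that all moments of odd order vanish, we find
\[
\E\big[\ell_{1}(y)\ell_{2}(y)\ell_{3}(y')\ell_{4}(y')\big] = 2\kappa(\ell_{1}\ell_{2}\ell_{3}\ell_{4})+4\E[\ell_{1}\ell_{2}]\E[\ell_{3}\ell_{4}].
\]
By bilinearity this gives $\Cov(q(y),q(y')) = 2\kappa(q^{2})$. The pair $(y,y')$ runs through all pairs in $M$ which are congruent modulo $2M$, and its weight is proportional to $e^{-Y(y)/2}e^{-Y(y')/2}$. Hence $y$ and $y'$ are independent and identically distributed once their common class $h \in M/2M$ is given. It follows that
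\[
\Cov(q(y),q(y')) = \Var\big(\E[q(y) \mid h]\big) \geq 0. \qedhere
\]
\end{proof}

\subsection{Semilinear heat equations}\label{section pde}
We use the following standard result. Let $f: \R/\Z \times \calP_{n} \times \calS_{n} \to \calS_{n}$ be smooth and let $P_{0} \in \calP_{n}$. Then the problem
\[
P_{s} = \tfrac{1}{2}P_{bb}+f(b,P,P_{b}), \qquad P(b,0) = P_{0},
\]
has a maximal smooth solution $P: \R/\Z \times [0,s_{*}) \to \calP_{n}$ with $s_{*}>0$. If $s_{*}$ is finite, then $(P,P_{b})$ does not stay in a compact subset of $\calP_{n} \times \calS_{n}$. Here the subscripts $b$ and $s$ denote partial derivatives. This follows from the local existence and regularity theory for initial data in $C^{1}$, see \cite[Chapter 15, Section 1]{taylor}, after cutting off $f$ outside a neighbourhood of a given compact set.

\section{A heat flow for theta series of genus two}

Throughout this section $\Lambda \subset \R^{n}$ is a lattice of arbitrary covolume. For $b \in \R$ and $P \in \calP_{n}$ we consider the discrete Gaussian on $\Lambda \times \Lambda$ whose normalizing constant is
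\[
\Theta = \Theta(b,P) = \sum_{w,z \in \Lambda}\exp\Big(-\frac{1}{2}|w+bz|^{2}-\frac{1}{2}P[z]\Big).
\]

\begin{dfn}
Let $P: \R/\Z \to \calP_{n}$ be smooth. At the point $b$ we take expectations with respect to the discrete Gaussian attached to $(b,P(b))$. We put
\[
v = w+bz+\tfrac{1}{2}P_{b}z, \qquad X = \E[vv^{\top}], \qquad C = \E[vz^{\top}], \qquad Z = \E[zz^{\top}],
\]
and we define
\[
J = 1_{n}+\tfrac{1}{2}P_{bb}-X.
\]
\end{dfn}

Replacing $b$ by $b+1$ amounts to replacing $w$ by $w+z$. Hence $\Theta$ and all these matrices have period one. Moreover, $X$ is a smooth function of $(b,P,P_{b})$, so the equation $P_{s} = J$ is of the type considered in Section~\ref{section pde}.

\subsection{The differential inequality}

\begin{prop}\label{proposition supersolution}
Let $P(b,s)$ be a smooth solution of $P_{s} = J$ for which $J$ is positive definite. Then $g = (\Theta\det J)^{1/n}$ satisfies
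\[
g_{s} \geq \tfrac{1}{2}g_{bb}.
\]
\end{prop}

\begin{proof}
Let $F = \log\Theta(b,P(b,s))$ and $Y = \frac{1}{2}|w+bz|^{2}+\frac{1}{2}P[z]$. For fixed $w$ and $z$ we have
\[
Y_{b} = \langle v,z\rangle, \qquad Y_{s} = \tfrac{1}{2}J[z], \qquad v_{b} = \big(1_{n}+\tfrac{1}{2}P_{bb}\big)z, \qquad v_{s} = \tfrac{1}{2}J_{b}z.
\]
In particular,
\begin{align}\label{eq first derivatives}
F_{b} = -\tr C, \qquad 2F_{s} = -\tr(JZ).
\end{align}
By \eqref{eq wick} the variance of $\langle v,z\rangle$ equals $\tr(XZ)+\tr(C^{2})+\kappa(\langle v,z\rangle^{2})$. Hence \eqref{eq differentiation} gives
\begin{align}\label{eq Fbb}
\begin{split}
F_{bb} &= -\tr\big((1_{n}+\tfrac{1}{2}P_{bb})Z\big)+\Var\langle v,z\rangle \\
&= -\tr(JZ)+\tr(C^{2})+\kappa\big(\langle v,z\rangle^{2}\big).
\end{split}
\end{align}
Similarly, $\Cov(vv^{\top},J[z]) = 2CJC^{\top}+\kappa(vv^{\top}J[z])$, where $\Cov$ and $\kappa$ are applied entry by entry. Differentiating the definition of $J$ we obtain
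\begin{align}\label{eq Js}
2J_{s} = J_{bb}-J_{b}C^{\top}-CJ_{b}+2CJC^{\top}+\kappa\big(vv^{\top}J[z]\big).
\end{align}

We now introduce the matrices
\[
S = J^{-1/2}J_{b}J^{-1/2}, \qquad D = J^{-1/2}CJ^{1/2}.
\]
Then $S$ is symmetric, $D$ is conjugate to $C$, and
\[
(\log\det J)_{b} = \tr S, \qquad (\log\det J)_{bb} = \tr(J^{-1}J_{bb})-\tr(S^{2}).
\]
Multiplying \eqref{eq Js} by $J^{-1}$ and taking the trace yields
\begin{align}\label{eq logdet}
2(\log\det J)_{s} = (\log\det J)_{bb}+\tr(S^{2})-2\tr(DS)+2\tr(DD^{\top})+\kappa\big(J^{-1}[v]\,J[z]\big).
\end{align}
Let $\Phi = F+\log\det J$, and let $\|\cdot\|$ be the Frobenius norm. When we combine \eqref{eq first derivatives}, \eqref{eq Fbb} and \eqref{eq logdet}, the terms $\tr(JZ)$ cancel and we arrive at
\[
2\Phi_{s}-\Phi_{bb} = \|S-D\|^{2}+\tfrac{1}{2}\|D-D^{\top}\|^{2}+\kappa\big(J^{-1}[v]\,J[z]-\langle v,z\rangle^{2}\big).
\]
With $v' = J^{-1/2}v$ and $z' = J^{1/2}z$, Lagrange's identity reads
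\[
J^{-1}[v]\,J[z]-\langle v,z\rangle^{2} = \sum_{i<j}\big(v_{i}'z_{j}'-v_{j}'z_{i}'\big)^{2}.
\]
This is a sum of squares of quadratic forms in $(w,z)$, so the last term is non-negative by Lemma~\ref{lemma cumulant}. Further, $\tr(S-D) = \Phi_{b}$, and hence $\|S-D\|^{2} \geq \Phi_{b}^{2}/n$ by the Cauchy--Schwarz inequality. We have shown that
\[
2\Phi_{s} \geq \Phi_{bb}+\frac{1}{n}\Phi_{b}^{2},
\]
which is the stated inequality for $g = e^{\Phi/n}$.
\end{proof}

\subsection{The long time behaviour}
We let
\[
\Theta_{\infty} = \sum_{w \in \Lambda}e^{-|w|^{2}/2}, \qquad X_{\infty} = \frac{1}{\Theta_{\infty}}\sum_{w \in \Lambda}ww^{\top}e^{-|w|^{2}/2}.
\]

\begin{prop}\label{proposition flow}
Let $P_{0} \in \calP_{n}$, and suppose that the matrix $J_{0}(b)$ attached to the constant function $P = P_{0}$ is positive definite for all $b$. Then
\[
\int_{0}^{1}\big(\Theta(b,P_{0})\det J_{0}(b)\big)^{1/n}db \leq \big(\Theta_{\infty}\det(1_{n}-X_{\infty})\big)^{1/n}.
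\]
\end{prop}

\begin{proof}
Let $P$ be the maximal solution of $P_{s} = J$ with initial value $P_{0}$, defined for $0 \leq s < s_{*}$. Let $s_{1} \in (0,s_{*}]$ be maximal such that $J$ is positive definite on $\R/\Z \times [0,s_{1})$. We first derive some bounds for $s<s_{1}$.

Since $J$ and $X$ are positive semidefinite, we have $P_{bb} \succeq -2\cdot 1_{n}$. For a unit vector $e$ the function $P_{b}[e]$ has period one, has a zero, and has derivative at least $-2$. Comparing with the nearest zeros on the left and on the right gives $|P_{b}[e]| \leq 2$. Denoting the mean over $b$ by a bar, we obtain
\begin{align}\label{eq gradient}
\|P_{b}\|_{\mathrm{op}} \leq 2, \qquad \|P-\overline{P}\|_{\mathrm{op}} \leq 2.
\end{align}
The mean of $P_{bb}$ vanishes, so
\begin{align}\label{eq mean}
\overline{P}_{s} = \overline{J} = 1_{n}-\overline{X} \preceq 1_{n}.
\end{align}
As $P$ increases with $s$, it follows that
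\begin{align}\label{eq compact}
P_{0} \preceq P \preceq P_{0}+(s+2)1_{n}.
\end{align}
In particular, $\Theta \leq \max_{b}\Theta(b,P_{0})$. By Proposition~\ref{proposition supersolution} and the minimum principle on the circle we have $g(b,s) \geq \min_{b}g(b,0)>0$. Hence there is a constant $\delta>0$, independent of $b$ and $s$, such that
\begin{align}\label{eq determinant}
\det J \geq \delta.
\end{align}

Suppose that $s_{1}$ is finite. By \eqref{eq gradient}, \eqref{eq compact} and Section~\ref{section pde} we have $s_{1}<s_{*}$. At time $s_{1}$ the matrix $J$ is positive semidefinite and satisfies \eqref{eq determinant}, so it is positive definite for all $b$. This contradicts the maximality of $s_{1}$. Thus the solution exists, and the above bounds hold, for all $s \geq 0$.

By concavity and \eqref{eq determinant} we have $\det\overline{J} \geq \delta$. All eigenvalues of $\overline{J}$ are at most $1$ by \eqref{eq mean}, so they are all at least $\delta$. Together with \eqref{eq gradient} this shows that $P \succeq (\delta s-2)1_{n}$. Moreover, \eqref{eq gradient} implies that
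\[
\sum_{w \in \Lambda}(1+|v|^{2})e^{-|w+bz|^{2}/2} = O(1+|z|^{2}),
\]
uniformly in $b,s$ and $z$. Therefore the terms with $z \neq 0$ disappear as $s \to \infty$, and we have $\Theta \to \Theta_{\infty}$ and $X \to X_{\infty}$, uniformly in $b$.

Finally, the mean of $g$ is non-decreasing by Proposition~\ref{proposition supersolution}. Using concavity and \eqref{eq mean} once more, we find
\[
\int_{0}^{1}g(b,0)\,db \leq \int_{0}^{1}g(b,s)\,db \leq \big(\max_{b}\Theta\big)^{1/n}\det\big(1_{n}-\overline{X}\big)^{1/n}.
\]
The claim follows as $s \to \infty$.
\end{proof}

\section{The inequality of Hecke type}

\subsection{Poisson summation}

\begin{proof}[Proof of Proposition~\ref{proposition mean}]
Let $A = (2\pi Q)^{1/2}$. We apply Proposition~\ref{proposition flow} with
\[
\Lambda = 2\pi A^{-1}\Z^{n}, \qquad P_{0} = \frac{1}{2\pi}AV^{-1}A.
\]
By Poisson summation there is a constant $\gamma>0$ such that for all $y \in \R^{n}$ we have
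\begin{align*}
\sum_{w \in \Lambda}e^{-|w+y|^{2}/2} &= \gamma\sum_{k \in \Z^{n}}e^{-\pi Q[k]+i\langle Ak,y\rangle}, \\
\sum_{w \in \Lambda}\big(1_{n}-(w+y)(w+y)^{\top}\big)e^{-|w+y|^{2}/2} &= \gamma\sum_{k \in \Z^{n}}Akk^{\top}A\,e^{-\pi Q[k]+i\langle Ak,y\rangle}.
\end{align*}
The second line is the negative of the Hessian of the first. For $y = 0$ we get
\begin{align}\label{eq infinity}
\Theta_{\infty} = \gamma\,\theta(Q), \qquad 1_{n}-X_{\infty} = A\Sigma(Q)A.
\end{align}
Now let $y = bz$ with $z = 2\pi A^{-1}m$ and $m \in \Z^{n}$. We multiply by $e^{-P_{0}[z]/2} = e^{-\pi V^{-1}[m]}$ and sum over $m$, using
\begin{align}\label{eq second poisson}
\sum_{m \in \Z^{n}}e^{-\pi V^{-1}[m]+2\pi i\langle bk,m\rangle} = \det(V)^{1/2}\sum_{l \in \Z^{n}}e^{-\pi V[bk-l]}.
\end{align}
This gives
\begin{align}\label{eq initial}
\Theta(b,P_{0}) = \gamma\det(V)^{1/2}\theta(Q,V,b), \qquad J_{0}(b) = A\Sigma(Q,V,b)A.
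\end{align}
In particular, $J_{0}(b)$ is positive definite. We insert \eqref{eq infinity} and \eqref{eq initial} into Proposition~\ref{proposition flow} and cancel the common factor $(\gamma\det A^{2})^{1/n}$.
\end{proof}

\subsection{The contributions of the rational points}

\begin{proof}[Proof of Theorem~\ref{theorem hecke}]
Let $0<\varepsilon \leq 1$. We fix a reduced fraction $a/c \in \R/\Z$ and a number $y \in \R$, and we put $b = (a+\varepsilon y)/c$. For $k \in \Z^{n}$ the sum
\[
\sum_{l \in \Z^{n}}e^{-\pi\varepsilon^{-2}V[bk-l]} = \sum_{l \in \Z^{n}}\exp\Big(-\pi V\Big[\frac{ak-cl}{\varepsilon c}+\frac{yk}{c}\Big]\Big)
\]
is at most its value with $\varepsilon^{-2}V$ replaced by $V$, and this is at most $\theta(V)$ by \eqref{eq second poisson}. As $\varepsilon \to 0$ the sum tends to $e^{-\pi y^{2}V[k/c]}$ if $k \in c\Z^{n}$, and to $0$ otherwise. By dominated convergence in $k$ we obtain
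\[
\theta(Q,\varepsilon^{-2}V,b) \to \theta(c^{2}Q+y^{2}V), \qquad \Sigma(Q,\varepsilon^{-2}V,b) \to c^{2}\,\Sigma(c^{2}Q+y^{2}V).
\]

We apply Proposition~\ref{proposition mean} with $\varepsilon^{-2}V$ in place of $V$, which produces a factor $\varepsilon^{-1}$ in front of the integral. Let $N \geq 1$. For small $\varepsilon$ the arcs $\{(a+\varepsilon y)/c: |y| \leq N\}$ with $c \leq N$ are pairwise disjoint, and we discard the rest of the circle. There are $\varphi(c)$ arcs with denominator $c$, and on each of them $db = \varepsilon\,dy/c$. Fatou's lemma now shows that
\[
\det(V)^{\frac{1}{2n}}\sum_{c \leq N}\frac{\varphi(c)}{c}\int_{-N}^{N}c^{2}\,G(c^{2}Q+y^{2}V)\,dy \leq G(Q).
\]
It remains to let $N \to \infty$.
\end{proof}

\section{Riesz means}

Let $L \subset \R^{n}$ be a lattice of covolume one with Gram matrix $Q$. Theorem~\ref{theorem hecke} for the pair $(tQ,Q)$ states that
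\begin{align}\label{eq H}
G_{L}(t) \geq (\calH G_{L})(t) := \sum_{c=1}^{\infty}c\,\varphi(c)H(c^{2}t), \qquad H(t) = \int_{-\infty}^{\infty}G_{L}(t+y^{2})\,dy.
\end{align}
By Lemma~\ref{lemma asymptotics} the positive function $H$ is finite and continuous for $t>0$.

\subsection{The first moment}

\begin{lem}\label{lemma first moment}
We have $\int_{0}^{\infty}tG_{L}(t)\,dt \leq \pi/3$.
\end{lem}

\begin{proof}
We multiply \eqref{eq H} by $t^{3/2}$ and let $t \to 0$. Since $\sum_{c \leq x}c\varphi(c) \sim 2x^{3}/\pi^{2}$, the measures on $(0,\infty)$ with mass $t^{3/2}c\varphi(c)$ at $x = c\sqrt{t}$ converge vaguely to $6\pi^{-2}x^{2}dx$. Using Lemma~\ref{lemma asymptotics} and polar coordinates we get
\[
\frac{1}{2} \geq \frac{6}{\pi^{2}}\int_{0}^{\infty}\int_{-\infty}^{\infty}x^{2}G_{L}(x^{2}+y^{2})\,dy\,dx = \frac{3}{2\pi}\int_{0}^{\infty}tG_{L}(t)\,dt. \qedhere
\]
\end{proof}

\subsection{A positive solution of the adjoint equation}
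Let $\calC$ be the space of continuous functions on $[0,\infty)$ which are $O(t)$ as $t \to 0$. We define operators on $\calC$ by
\[
(\calI u)(t) = \int_{0}^{t}\frac{u(r)}{\sqrt{t-r}}\,dr, \quad (\calA u)(t) = \sum_{c=1}^{\infty}\varphi(c)(\calI u)\Big(\frac{t}{c^{2}}\Big), \quad (\calD u)(t) = \sum_{k=1}^{\infty}u\Big(\frac{t}{k^{2}}\Big).
\]
Since $(\calI u)(t) = O(t^{3/2})$ as $t \to 0$, all these series converge absolutely and locally uniformly. The operator $\calD$ is invertible, with
\[
(\calD^{-1}U)(t) = \sum_{k=1}^{\infty}\mu(k)U(t/k^{2}),
\]
where $\mu$ is the M\"obius function. We have $\sum_{c \mid m}\varphi(c) = m$, and $\calI$ maps $u(t/m^{2})$ to $m(\calI u)(t/m^{2})$. Therefore
\begin{align}\label{eq intertwining}
\calD\calA = \calI\calD.
\end{align}
Further, $H(t) = \int_{t}^{\infty}G_{L}(r)(r-t)^{-1/2}dr$, so Tonelli's theorem gives
\begin{align}\label{eq adjoint}
\int_{0}^{\infty}u\cdot\calH G_{L}\,dt = \int_{0}^{\infty}\calA u\cdot G_{L}\,dt
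\end{align}
for non-negative $u \in \calC$. We write $x_{+} = \max(x,0)$ and abbreviate
\[
B(T) = \frac{4}{\pi^{2}}\sum_{k=1}^{\infty}\frac{e^{-\pi k^{2}T}}{k^{4}}.
\]

\begin{prop}\label{proposition preimage}
For every $T \geq 0$ there is a function $u \in \calC$ which is positive for $t>0$, is $O(t+t^{2})$, and satisfies
\[
u(t)-(\calA u)(t) = \frac{3}{\pi}B(T)\,t-(t-T)_{+}^{2}.
\]
\end{prop}

\begin{proof}
For integers $j,m \geq 0$ and $t \geq 0$ we let
\[
e_{j}(t) = \frac{(\pi t)^{j/2}}{\Gamma(j/2+1)}, \qquad E_{m}(t) = \sum_{j \geq m}e_{j}(t),
\]
and we extend these functions by zero to $t<0$. The beta integral gives $\calI e_{j} = e_{j+1}$, so $(1-\calI)E_{m} = e_{m}$. For $\tau \geq 0$ we define
\[
U_{\tau}(t) = e^{-\pi\tau}E_{2}(t)-E_{4}(t-\tau).
\]
As $\calI$ is a convolution operator, we have
\begin{align}\label{eq Utau}
(1-\calI)U_{\tau} = \pi e^{-\pi\tau}t-\frac{\pi^{2}}{2}(t-\tau)_{+}^{2}.
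\end{align}

We claim that $U_{\tau}$ is convex on $[0,\infty)$. For $t>0$ we have $e_{j}' = \pi e_{j-2}$ if $j \geq 2$, and $e_{1}' = t^{-1/2}$. Hence $E_{0}' = \pi E_{0}+t^{-1/2}$. Together with $E_{0}(0) = 1$ this shows that
\[
E_{0}(t) = 2e^{\pi t}-R(t), \qquad R(t) = \int_{t}^{\infty}e^{\pi(t-r)}\frac{dr}{\sqrt{r}}, \qquad 0<R(t) \leq \min\Big(1,\frac{1}{\pi\sqrt{t}}\Big).
\]
The function $U_{\tau}$ is continuously differentiable on $[0,\infty)$. From $E_{2}'' = \pi E_{0}'$ and $E_{4}'' = \pi^{2}E_{0}$ we get
\[
\frac{1}{\pi^{2}}U_{\tau}''(t) = e^{-\pi\tau}\Big(\frac{1}{\pi\sqrt{t}}-R(t)\Big)+\begin{cases} 2e^{\pi(t-\tau)}, & \text{if } 0<t<\tau, \\ R(t-\tau), & \text{if } t>\tau. \end{cases}
\]
The right-hand side lies between $0$ and $2+1/(\pi\sqrt{t})$. Since $U_{\tau}(0) = 0$ and $U_{\tau}'(0) = \pi e^{-\pi\tau}$, we see that $U_{\tau}$ is convex, is positive for $t>0$, and is $O(t+t^{2})$ uniformly in $\tau$.

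The function
\[
U = \frac{2}{\pi^{2}}\sum_{k=1}^{\infty}\frac{U_{k^{2}T}}{k^{4}}
\]
inherits these three properties. By \eqref{eq Utau} and $\zeta(2) = \pi^{2}/6$ it satisfies
\[
(1-\calI)U = \frac{\pi}{2}B(T)\,t-\sum_{k=1}^{\infty}\frac{(t-k^{2}T)_{+}^{2}}{k^{4}} = \calD\Big(\frac{3}{\pi}B(T)\,t-(t-T)_{+}^{2}\Big).
\]
In view of \eqref{eq intertwining}, the function $u = \calD^{-1}U$ solves the required equation. Finally, convexity gives $0 \leq U(t/k^{2}) \leq U(t)/k^{2}$, and thus
\[
(2-\zeta(2))\,U \leq u \leq \zeta(2)\,U.
\]
Since $\zeta(2)<2$, this proves the positivity of $u$ and the bound on its growth.
\end{proof}

\subsection{Proofs of the main theorem and its corollaries}

\begin{proof}[Proof of Theorem~\ref{theorem main}]
Let $u$ be as in Proposition~\ref{proposition preimage}. The function $uG_{L}$ is integrable by Lemma~\ref{lemma asymptotics}. From \eqref{eq H} and \eqref{eq adjoint} we obtain
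\begin{align}\label{eq final}
0 \leq \int_{0}^{\infty}u\cdot(G_{L}-\calH G_{L})\,dt = \frac{3}{\pi}B(T)\int_{0}^{\infty}tG_{L}(t)\,dt-\int_{T}^{\infty}(t-T)^{2}G_{L}(t)\,dt.
\end{align}
By Lemma~\ref{lemma first moment} the last integral is at most $B(T)$. For $G_{\Z^{n}}(t) = 2\pi\sum_{k \geq 1}k^{2}e^{-\pi k^{2}t}$ it equals $B(T)$, by termwise integration.

Suppose that equality holds for $L$ and some $T$. Then both sides of \eqref{eq final} vanish. As $u$ is positive, we have $G_{L} = \calH G_{L}$ almost everywhere. By Lemma~\ref{lemma asymptotics} we have $H(t) \sim A_{L}m_{L}^{-1/2}e^{-\pi m_{L}t}$ as $t \to \infty$, and the terms with $c \geq 2$ contribute $O(e^{-4\pi m_{L}t})$ to $\calH G_{L}$. Hence $\calH G_{L}/G_{L}$ tends to $m_{L}^{-1/2}$. This forces $m_{L} = 1$, so $L$ is isometric to $\Z^{n}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary moments}]
The right-hand side is the value of the integral for $\Z^{n}$. The case $\sigma = 1$ is Lemma~\ref{lemma first moment}, and the case $\sigma = 2$ is Theorem~\ref{theorem main} with $T = 0$. For $\sigma>2$ we integrate Theorem~\ref{theorem main} against $T^{\sigma-3}dT$ and use that $\int_{0}^{t}(t-T)^{2}T^{\sigma-3}dT$ is a positive multiple of $t^{\sigma}$.
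\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary pointwise}]
For $e \in \R^{n}$, the formulas \eqref{eq differentiation} and \eqref{eq wick} together with Lemma~\ref{lemma cumulant} give
\[
-\frac{1}{\pi}\frac{d}{dt}\Sigma_{L}(t)[e] = 2|\Sigma_{L}(t)e|^{2}+\sum_{i=1}^{n}\kappa\big(\langle e,x\rangle^{2}x_{i}^{2}\big) \geq 0.
\]
Since $\theta_{L}$ is decreasing as well, so is $G_{L}$. For $t \geq 1$ we apply Theorem~\ref{theorem main} with $T = t-3/\pi$ and restrict the integral to $(T,t)$. This yields
\[
\frac{9}{\pi^{3}}G_{L}(t) \leq B(T) \leq \frac{4}{\pi^{2}}\zeta(4)\,e^{3}e^{-\pi t}.
\]
The first claim follows because $4\zeta(4)e^{3}/9<10$. As $\theta_{L}(t) \geq 1$, the smallest eigenvalue of $\Sigma_{L}(t)$ is at most $10e^{-\pi t}$.
\end{proof}

\end{document}
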